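\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb}
\usepackage[a4paper,margin=28mm]{geometry}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\sphere}{\mathbb S^3}
\newcommand{\ii}{\mathrm i}
\newcommand{\eps}{\varepsilon}
\newcommand{\kap}{\kappa}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\HS}{\mathrm{HS}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\abs}[1]{\lvert #1\rvert}
\newcommand{\cC}{\mathcal C}
\newcommand{\cG}{\mathcal G}
\newcommand{\cP}{\mathcal P}

\title[Stable abelian Higgs fields via the maximum principle]
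{Stable Abelian Higgs Fields on the Three-Sphere\\ via the Maximum Principle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Jin's theorem that, up to gauge and at every
scale, the vacuum is the only stable weak critical point of the self-dual
abelian Yang--Mills--Higgs energy on the round three-sphere. Our test
variations are smooth and come from a linear elliptic equation, whose
maximum principle gives the sign of the Hessian trace. The absolute value
of the curvature and the Bochner identities for the two fields are not
needed. The argument also recovers Jin's bound for the lowest eigenvalue.
\end{abstract}
\maketitle

\section{Introduction}

On a Hermitian line bundle over a closed Riemannian manifold $(M,g)$, the
self-dual abelian Yang--Mills--Higgs energy of a unitary connection $D$,
with real curvature $F=\ii D^2$, and a section $u$ is
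\[
 E(D,u)=\frac12\int_M\left(\eps^2\abs F^2+\abs{Du}^2
        +\frac{(1-\abs u^2)^2}{4\eps^2}\right),\qquad \eps>0.
\]
We call a critical point stable when its Hessian $Q$ is nonnegative, the
connection and the section being varied together. Jin \cite{Jin2026}
showed that the vacuum is the only stable critical point on the round
three-sphere, as Cheng \cite[Remark~1.7(2)]{Cheng2020} had predicted. This
paper gives a simpler proof.

On surfaces, solutions of the vortex equations minimize $E$
\cite{Bogomolny1976,JaffeTaubes1980}. In higher dimensions, critical points
of bounded energy concentrate on stationary varifolds of codimension two
as $\eps\to0$ \cite{PigatiStern2021}. Since spheres carry no stable
varifolds \cite{LawsonSimons1973}, one expects instability there. The usual
method, going back to Lawson--Simons \cite{LawsonSimons1973} and, in gauge
theory, to Bourguignon--Lawson \cite{BourguignonLawson1981}, sums the
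Hessian over the gradients $X_\alpha$ of the coordinate functions. Cheng
\cite{Cheng2020} treated $\mathbb S^n$, $n\ge4$, in this way, and
Han--Jin--Wen \cite{HanJinWen2023} studied non-abelian systems. On
$\sphere$ the resulting variations
$V_\alpha=(F(X_\alpha,\cdot),D_{X_\alpha}u)$ only give
\begin{equation}\label{eq:V-trace}
 \sum_{\alpha=1}^4Q(V_\alpha)=2\eps^2\norm F_2^2-\norm{Du}_2^2,
\end{equation}
which has no evident sign.

Working in Euclidean space, Badran \cite{Badran2026} multiplied the section
variation by $\ii$ and replaced $F$ by its matrix absolute value
$\sqrt{-F^2}$. Jin's proof uses these variations on the sphere. The
absolute value is only Lipschitz, so he first studies its derivatives
almost everywhere. He then evaluates the Hessian trace with a Bochner
identity for $F$ and another for $Du$. Badran--Guaraco--Halavati
\cite[Section~2]{BGH2026} compare Badran's variations with the $V_\alpha$
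on general three-manifolds, again using the absolute value and both
Bochner identities.

We keep the factor $\ii$, but we do not build the connection variation from
$F$. Instead we solve the linear equation
\[
 \bigl(\eps^2\nabla^*\nabla+2\eps^2+\abs u^2\bigr)H
 =2\,\overline{Du}\otimes Du
\]
and set
\[
 W_\alpha=\bigl(T(X_\alpha,\cdot),-\ii D_{X_\alpha}u\bigr),
 \qquad T=\operatorname{Re}H.
\]
The source term is a nonnegative Hermitian form, so the maximum principle
gives $H\ge0$. This one fact turns~\eqref{eq:V-trace} into
\[
 \sum_{\alpha=1}^4Q(W_\alpha)\le-\norm{Du}_2^2 .
\]
The identity~\eqref{eq:V-trace} is itself a change of variables. All the
test variations are smooth, and we never differentiate the field equations.

\begin{remark}
The factor $\ii$, the comparison with $V_\alpha$, and the gauge-corrected
Hessian of Lemma~\ref{lem:hessian} are taken from \cite{Badran2026}. That
the gauge term contributes the square of a trace on the sphere was observed
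in \cite{Jin2026}. The identity~\eqref{eq:V-trace} is known
\cite{Cheng2020,HanJinWen2023}; we reprove it by inner variations, as Cheng
does. The maximum principle we use is an elliptic form of Hamilton's
\cite[Section~9]{Hamilton1982}. The new step is
Lemma~\ref{lem:comparison}. Trading an inequality for absolute values for
the positivity of a resolvent is the idea of the Beurling--Deny criterion
\cite[Section~XIII.12]{ReedSimon1978}.
\end{remark}

We now state the theorems of \cite{Jin2026}. Let $\sphere\subset\R^4$ be
the unit sphere. Line bundles over it are trivial, so $D=d-\ii A$ and
$F=dA$ for a real one-form $A$. A real function $\chi\in H^2$ acts as the
gauge transformation $(A,u)\mapsto(A+d\chi,e^{\ii\chi}u)$, and the vacuum
is the orbit of $(0,1)$. Let
\[
 \cC=\{(A,u):A\in H^1(T^*\sphere;\R),\ u\in H^1(\sphere;\C)\cap L^\infty\}.
\]
For pairs in $\cC$, weak criticality and stability are both tested against
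smooth variations.

\begin{theorem}\label{thm:main}
Let $\eps>0$. A stable weak critical point $(A,u)\in\cC$ of $E$ on
$\sphere$ is gauge equivalent to $(0,1)$; equivalently, it satisfies $F=0$,
$Du=0$ and $\abs u=1$. Conversely, these three identities imply stability.
\end{theorem}

Write $\kap=\eps^2$ and $\ip zw=\operatorname{Re}(z\bar w)$, and set
\[
 \norm{(a,w)}_\kap^2=\kap\norm a_2^2+\norm w_2^2,\qquad
 \cG(a,w)=\kap\,d^*a+\ip{\ii u}w.
\]
The lowest eigenvalue on the gauge quotient is
\[
 \mu_1=\inf\bigl\{Q(Z)/\norm Z_\kap^2:\ 0\ne Z\in H^1,\ \cG(Z)=0\bigr\}.
\]

\begin{theorem}\label{thm:gap}
Let $(A,u)\in\cC$ be a weak critical point other than the vacuum.
\begin{itemize}
\item If $F$ and $Du$ do not both vanish identically, then $\mu_1\le-1$.
\item Otherwise $(A,u)$ is gauge equivalent to $(0,0)$ and
$\mu_1=-1/(2\eps^2)$.
\end{itemize}
\end{theorem}

\noindent\textbf{Organization Of The Paper:}
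Section~\ref{sec:variation} computes the Hessian, and
Section~\ref{sec:tensor} constructs $T$. Theorem~\ref{thm:main} is proved
in Section~\ref{sec:stable}, and Theorem~\ref{thm:gap} in
Section~\ref{sec:spectrum}. Appendix~\ref{app:regularity} contains the
standard reduction to smooth fields.

\section{Variations of the energy}\label{sec:variation}

By Proposition~\ref{prop:regularity}, we may assume until the appendix that
$(A,u)$ is a smooth critical point. Integrals are over $\sphere$. We write
$\delta=d^*$ and $\Delta=d\delta+\delta d$, and $a^\sharp$ is the vector
dual to a one-form $a$.

\subsection{The First Variation}
The pair $(A+ta,u+tw)$ has curvature $F+t\,da$ and covariant derivative
$Du+t(Dw-\ii au)-\ii t^2aw$. The terms of order $t$ in the energy give the
field equations
\begin{equation}\label{eq:EL}
 \kap\delta F=\ip{Du}{\ii u},\qquad D^*Du=\frac{1-\abs u^2}{2\kap}u.
\end{equation}

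\subsection{The Second Variation}
The terms of order $t^2$ give
\begin{equation}\label{eq:raw}
 Q(a,w)=\int\Bigl[\kap\abs{da}^2+\abs{Dw-\ii au}^2-2\ip{Du}{\ii aw}
 +\frac{\ip uw^2}\kap-\frac{1-\abs u^2}{2\kap}\abs w^2\Bigr].
\end{equation}
Along any smooth curve through a critical point, the second derivative of
$E$ is $Q$ of the initial velocity. Gauge invariance, applied to the curve
$(A+ta+t\,d\chi,e^{\ii t\chi}(u+tw))$, therefore gives
\begin{equation}\label{eq:gauge}
 Q(a+d\chi,w+\ii u\chi)=Q(a,w)\qquad\text{for smooth real }\chi.
\end{equation}

\begin{lemma}\label{lem:hessian}
Let $q(w)=\int\bigl[\abs{Dw}^2+\frac{3\abs u^2-1}{2\kap}\abs w^2\bigr]$.
For smooth $(a,w)$,
\[
 Q(a,w)=\int\Bigl[\kap\abs{\nabla a}^2+(2\kap+\abs u^2)\abs a^2
 +4\ip{\ii D_{a^\sharp}u}w\Bigr]+q(w)-\frac1\kap\norm{\cG(a,w)}_2^2.
\]
\end{lemma}

\begin{proof}
Put $s=\ip{\ii u}w$. Then $\ip uw^2=\abs u^2\abs w^2-s^2$ and
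$ds=\ip{\ii Du}w+\ip{\ii u}{Dw}$. Hence the mixed terms in~\eqref{eq:raw}
are
\[
 -2\ip{Dw}{\ii au}-2\ip{Du}{\ii aw}=4\ip{\ii D_{a^\sharp}u}w-2\ip a{ds}.
\]
Now use $\int\ip a{ds}=\int s\,\delta a$ and the standard formula
$\norm{da}_2^2=\norm{\nabla a}_2^2+2\norm a_2^2-\norm{\delta a}_2^2$ for
one-forms on $\sphere$. The terms involving $s$ or $\delta a$ add up to
$-\kap^{-1}(\kap\delta a+s)^2$.
\end{proof}

\section{The comparison tensor}\label{sec:tensor}

Components refer to an orthonormal frame $e_1,e_2,e_3$. For real
two-tensors we write $M:N=\sum_{j,k}M_{jk}N_{jk}$ and $\abs N_\HS^2=N:N$.
In particular, $\abs F_\HS^2=2\abs F^2$. Put $\xi_j=D_{e_j}u$, and define a
real symmetric tensor $S$ and a real skew tensor $R$ by
\[
 S_{jk}+\ii R_{jk}=\bar\xi_j\xi_k.
\]
Let $\cP=\kap\nabla^*\nabla+2\kap+\abs u^2$ act on two-tensors, and set
\[
 J_M(N)=\int(\cP N-4M):N
 =\int\Bigl[\kap\abs{\nabla N}_\HS^2+(2\kap+\abs u^2)\abs N_\HS^2
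 -4M:N\Bigr].
\]

\begin{lemma}\label{lem:comparison}
There is a smooth symmetric tensor $T\ge0$ such that $J_S(T)\le J_R(N)$ for
every smooth real two-tensor $N$.
\end{lemma}

\begin{proof}
The operator $\cP$ is elliptic, self-adjoint and positive definite, so the
equations $\cP T=2S$ and $\cP U=2R$ have unique smooth solutions. Since
$\cP$ commutes with transposition, $T$ is symmetric and $U$ is skew. Thus
$H=T+\ii U$ is Hermitian. For a complex tangent vector $v$, write
$H[v]=\sum_{j,k}H_{jk}\bar v_jv_k\in\R$.

Let $m$ be the minimum of $H[v]$ over all unit complex vectors at all
points, attained by $v$ at $x$. Transport $v$ in parallel along the
geodesic through $x$ in the direction $e_j$. Along it $H[v]$ is least at
$x$, so $(\nabla^2_{e_j,e_j}H)[v]\ge0$. Summing over $j$ gives
$(\nabla^*\nabla H)[v]\le0$ at $x$, and hence
\begin{equation}\label{eq:max}
 0\le2\Bigl\lvert\sum_k\xi_kv_k\Bigr\rvert^2=(\cP H)[v]
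 \le(2\kap+\abs u^2)\,m.
\end{equation}
So $H\ge0$ everywhere. Testing on real vectors gives $T\ge0$, and testing
on $(\xi_1,\xi_2,\xi_3)$ gives $S:T-R:U\ge0$. Therefore
\[
 J_S(T)=-2\int S:T\le-2\int R:U=J_R(U).
\]
Finally, $J_R(N)-J_R(U)=\int\cP(N-U):(N-U)\ge0$.
\end{proof}

\section{Stable fields on $\sphere$}\label{sec:stable}

\subsection{The Conformal Variations}
Let $f_1,\dots,f_4$ be the coordinate functions of $\R^4$ restricted to
$\sphere$, and let $X_\alpha=\nabla f_\alpha$. Then
$\nabla_YX_\alpha=-f_\alpha Y$, $\abs{X_\alpha}^2=1-f_\alpha^2$, and
\begin{equation}\label{eq:frame}
 \sum_\alpha f_\alpha^2=1,\qquad\sum_\alpha f_\alpha X_\alpha=0,\qquad
 \sum_\alpha X_\alpha\otimes X_\alpha=g^{-1}.
\end{equation}
For a real two-tensor $N$, the one-forms $a_\alpha=N(X_\alpha,\cdot)$
satisfy
\begin{equation}\label{eq:derivatives}
\begin{aligned}
 \nabla_Ya_\alpha&=(\nabla_YN)(X_\alpha,\cdot)-f_\alpha N(Y,\cdot),\\
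 \delta a_\alpha&=-\sum_j(\nabla_{e_j}N)(X_\alpha,e_j)+f_\alpha\tr N.
\end{aligned}
\end{equation}

\begin{lemma}\label{lem:V}
The variations $V_\alpha=(F(X_\alpha,\cdot),D_{X_\alpha}u)$ satisfy
$\cG(V_\alpha)=0$ and~\eqref{eq:V-trace}.
\end{lemma}

\begin{proof}
Fix $\alpha$ and drop it from the notation. By~\eqref{eq:derivatives},
$\delta(F(X,\cdot))=-(\delta F)(X)$, so $\cG(V)=0$ by the first equation
in~\eqref{eq:EL}.

Let $\varphi_t$ be the flow of $X$. Since $\mathcal L_Xg=-2fg$, we have
$\varphi_{-t}^*g=e^{2\sigma_t}g$ with $\sigma_0=0$ and
$\partial_t\sigma_t=f\circ\varphi_{-t}$. Changing variables,
\[
 E(\varphi_t^*A,\varphi_t^*u)=\frac12\int\Bigl[e^{-\sigma_t}\kap\abs F^2
 +e^{\sigma_t}\abs{Du}^2+e^{3\sigma_t}\frac{(1-\abs u^2)^2}{4\kap}\Bigr].
\]
By Cartan's formula, this curve has initial velocity $V+(d\chi,\ii u\chi)$
with $\chi=A(X)$. By~\eqref{eq:gauge}, the second derivative of its energy
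at $t=0$ is $Q(V)$. At $t=0$ we also have
$\partial_t^2e^{p\sigma_t}=p^2f^2+p(f^2-1)$, whose sum over $\alpha$ is
$p^2-3p$. For $p=-1,1,3$ this equals $4,-2,0$, which
proves~\eqref{eq:V-trace}.
\end{proof}

\subsection{The Hessian Trace}

\begin{proposition}\label{prop:trace}
For any smooth real symmetric tensor $T$, the variations
$W_\alpha=(T(X_\alpha,\cdot),-\ii D_{X_\alpha}u)$ satisfy
\begin{equation}\label{eq:W-trace}
 \sum_\alpha Q(W_\alpha)\le J_S(T)-J_R(F)
 +\kap\int\bigl[\abs T_\HS^2-(\tr T)^2\bigr]-\norm{Du}_2^2.
\end{equation}
\end{proposition}

\begin{proof}
Both $V_\alpha$ and $W_\alpha$ have the form
$(a_\alpha,w_\alpha)=(N(X_\alpha,\cdot),\theta D_{X_\alpha}u)$, with
$(N,\theta)=(F,1)$ and $(T,-\ii)$ respectively. By~\eqref{eq:frame}
and~\eqref{eq:derivatives},
\begin{gather*}
 \sum_\alpha\abs{a_\alpha}^2=\abs N_\HS^2,\qquad
 \sum_\alpha\abs{\nabla a_\alpha}^2=\abs{\nabla N}_\HS^2+\abs N_\HS^2,\\
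 \sum_\alpha\ip{\ii D_{a_\alpha^\sharp}u}{w_\alpha}
 =\operatorname{Re}\Bigl(\ii\bar\theta\sum_{j,k}N_{jk}\bar\xi_j\xi_k\Bigr)
 =\begin{cases}-R:N,&\theta=1,\\-S:N,&\theta=-\ii.\end{cases}
\end{gather*}
The number $q_0=\sum_\alpha q(w_\alpha)$ is the same for both families,
because $q(-\ii w)=q(w)$. Since $\cG(V_\alpha)=0$,
Lemma~\ref{lem:hessian} gives
\begin{align*}
 \sum_\alpha Q(V_\alpha)&=J_R(F)+2\kap\norm F_2^2+q_0,\\
 \sum_\alpha Q(W_\alpha)&=J_S(T)+\kap\int\abs T_\HS^2+q_0
 -\frac1\kap\sum_\alpha\norm{\cG(W_\alpha)}_2^2.
\end{align*}
The first line and~\eqref{eq:V-trace} show that
$q_0=-J_R(F)-\norm{Du}_2^2$. For the second line, \eqref{eq:frame}
and~\eqref{eq:derivatives} give
$\sum_\alpha f_\alpha\cG(W_\alpha)=\kap\tr T$. Hence
$\sum_\alpha\cG(W_\alpha)^2\ge\kap^2(\tr T)^2$ by Cauchy--Schwarz,
and~\eqref{eq:W-trace} follows.
\end{proof}

\subsection{Classification of Stable Critical Points}

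\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $T$ from Lemma~\ref{lem:comparison}. Then $J_S(T)\le J_R(F)$, and
$\abs T_\HS^2\le(\tr T)^2$ because $T\ge0$. Stability
and~\eqref{eq:W-trace} give
\[
 0\le\sum_\alpha Q(W_\alpha)\le-\norm{Du}_2^2,
\]
so $Du=0$. By~\eqref{eq:EL}, $\delta F=0$, and thus
$\norm F_2^2=\int\ip A{\delta F}=0$. The closed form $A$ is exact, so the
pair is gauge equivalent to $(0,c)$, where $c$ is a constant with
$(1-\abs c^2)c=0$. If $c=0$, then $Q(0,1)<0$ by~\eqref{eq:raw}. Hence
$\abs c=1$, and the pair is the vacuum.

Conversely, a pair with $F=0$, $Du=0$ and $\abs u=1$ has zero energy. It is
therefore a minimizer, and so a stable critical point.
\end{proof}

\section{The lowest eigenvalue}\label{sec:spectrum}

For the eigenvalue bound we add a term of order zero to $\cP$.

\begin{lemma}\label{lem:refined}
The symmetric tensor $T$ can be chosen so that
$\sum_\alpha Q(W_\alpha)\le-\sum_\alpha\norm{W_\alpha}_\kap^2$.
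\end{lemma}

\begin{proof}
We repeat the proof of Lemma~\ref{lem:comparison} with
\[
 \widetilde\cP N=\cP N+\kap\bigl(N+N^t-(\tr N)g\bigr).
\]
The added term acts by $0$ on skew tensors, by $2\kap$ on trace-free
symmetric tensors, and by $-\kap$ on multiples of $g$. So $\widetilde\cP$
is still elliptic, self-adjoint and positive definite, and it commutes with
transposition. Only~\eqref{eq:max} changes. We have $H^t[v]=H[\bar v]$, and
completing $\bar v$ to a unitary basis shows that $\tr H-H[\bar v]\ge2m$.
Thus
\[
 0\le(\widetilde\cP H)[v]\le(2\kap+\abs u^2)m+\kap(m-2m)=(\kap+\abs u^2)m,
\]
and again $H\ge0$. For $N=F$, the conclusion of Lemma~\ref{lem:comparison}
now reads
\[
 J_S(T)+\kap\int\bigl[2\abs T_\HS^2-(\tr T)^2\bigr]\le J_R(F).
\]
By~\eqref{eq:W-trace},
$\sum_\alpha Q(W_\alpha)\le-\kap\int\abs T_\HS^2-\norm{Du}_2^2
=-\sum_\alpha\norm{W_\alpha}_\kap^2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:gap}]
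Suppose $Du\not\equiv0$. The variations in Lemma~\ref{lem:refined} are not
all zero, so one of them, say $W$, has $Q(W)\le-\norm W_\kap^2<0$. Since
$u\not\equiv0$, the equation $(\kap\Delta+\abs u^2)\chi=\cG(W)$ has a
smooth solution. Put $Z=W-(d\chi,\ii u\chi)$. Then $\cG(Z)=0$, so $Z$ is
orthogonal to $(d\chi,\ii u\chi)$ for the weighted norm, and
$\norm Z_\kap\le\norm W_\kap$. By~\eqref{eq:gauge}, $Q(Z)=Q(W)$. Hence
$Z\ne0$ and $Q(Z)\le-\norm Z_\kap^2$, so $\mu_1\le-1$.

If $Du\equiv0$, the proof of Theorem~\ref{thm:main} shows that $F=0$ and
that a nonvacuum pair is gauge equivalent to $(0,0)$. There
\[
 Q(a,w)=\kap\norm{da}_2^2+\norm{dw}_2^2-\frac1{2\kap}\norm w_2^2
 \ge-\frac1{2\kap}\norm{(a,w)}_\kap^2,
\]
with equality for $(a,w)=(0,1)\in\ker\cG$.
\end{proof}

\appendix
\section{Weak critical points}\label{app:regularity}

For completeness we include the usual Coulomb gauge argument; see
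\cite[Appendix]{PigatiStern2021} and \cite[Appendix~A]{Jin2026}.

\begin{proposition}\label{prop:regularity}
A weak critical point in $\cC$ is gauge equivalent to a smooth critical
point. The gauge transformation preserves stability and $\mu_1$.
\end{proposition}

\begin{proof}
Since $H^1\subset L^6$, the energy $E(A+ta,u+tw)$ is a polynomial in $t$
whose coefficients depend continuously on $(a,w)\in H^1$. So criticality
and stability may be tested on all of $H^1$. Choose $\chi\in H^2$ with
$\Delta\chi=-\delta A$. As $d\chi\in L^6$, the map
$(a,w)\mapsto(a,e^{\ii\chi}w)$ is an automorphism of $H^1$. It carries the
first variation, $Q$, $\cG$ and $\norm\cdot_\kap$ at $(A,u)$ to those at
$(A+d\chi,e^{\ii\chi}u)\in\cC$. We may therefore assume $\delta A=0$, and
then~\eqref{eq:EL} becomes
\[
 \kap\Delta A=\ip{du}{\ii u}-\abs u^2A,\qquad
 \Delta u=\frac{1-\abs u^2}{2\kap}u-2\ii\,du(A^\sharp)-\abs A^2u.
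\]
The first right-hand side is in $L^2$ because $u$ is bounded, so
$A\in H^2\subset L^\infty$. The second is then in $L^2$, so $u\in H^2$. For
$k\ge2$, the space $H^k$ is an algebra and
$H^k\cdot H^{k-1}\subset H^{k-1}$. Thus $A,u\in H^k$ implies
$A,u\in H^{k+1}$, and both fields are smooth.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Badran2026}
M.~Badran, \emph{Stable solutions in the abelian Higgs model},
preprint, arXiv:2609.11647 (2026).

\bibitem{BGH2026}
M.~Badran, M.~A.~M.~Guaraco, and A.~Halavati,
\emph{Integral curvature estimates and geodesic limits for stable abelian
Higgs fields}, preprint, arXiv:2609.21893 (2026).

\bibitem{Bogomolny1976}
E.~B.~Bogomol'nyi, \emph{The stability of classical solutions},
Soviet J. Nuclear Phys. \textbf{24} (1976), 449--454.

\bibitem{BourguignonLawson1981}
J.-P.~Bourguignon and H.~B.~Lawson, Jr.,
\emph{Stability and isolation phenomena for Yang--Mills fields},
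Comm. Math. Phys. \textbf{79} (1981), 189--230.

\bibitem{Cheng2020}
D.~R.~Cheng, \emph{Instability of solutions to the Ginzburg--Landau
equation on $S^n$ and $\mathbb{CP}^n$},
J. Funct. Anal. \textbf{279} (2020), Paper No.~108669.

\bibitem{Hamilton1982}
R.~S.~Hamilton, \emph{Three-manifolds with positive Ricci curvature},
J. Differential Geom. \textbf{17} (1982), 255--306.

\bibitem{HanJinWen2023}
X.~Han, X.~Jin, and Y.~Wen,
\emph{Stability and energy identity for Yang--Mills--Higgs pairs},
J. Math. Phys. \textbf{64} (2023), Paper No.~021511.

\bibitem{JaffeTaubes1980}
A.~Jaffe and C.~Taubes, \emph{Vortices and Monopoles},
Progress in Physics, vol.~2, Birkh\"auser, Boston, 1980.

\bibitem{Jin2026}
X.~Jin, \emph{Stable abelian Yang--Mills--Higgs fields on the round
three-sphere}, preprint, arXiv:2609.24045 (2026).

\bibitem{LawsonSimons1973}
H.~B.~Lawson, Jr. and J.~Simons, \emph{On stable currents and their
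application to global problems in real and complex geometry},
Ann. of Math. (2) \textbf{98} (1973), 427--450.

\bibitem{PigatiStern2021}
A.~Pigati and D.~Stern,
\emph{Minimal submanifolds from the abelian Higgs model},
Invent. Math. \textbf{223} (2021), 1027--1095.

\bibitem{ReedSimon1978}
M.~Reed and B.~Simon, \emph{Methods of Modern Mathematical Physics IV:
Analysis of Operators}, Academic Press, New York, 1978.

\end{thebibliography}
\end{document}
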